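\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title{The Duffin--Schaeffer problem for real denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\alpha_n)$ be a sequence of real numbers with $\alpha_n\gg n^{3+\epsilon}$ and let $\psi$ be an arbitrary error function. We prove that the set of $x$ with $\|\alpha_nx\|<\psi(n)$ infinitely often is null or full, and we give an explicit criterion that decides which. This is Catlin's conjecture for real denominators. It follows from a solution, for unions of intervals that are not too short, of the old problem of deciding when almost every number has infinitely many multiples in a given set. For separated sequences of this growth, one logarithm of extra divergence is the exact threshold for full measure. A fixed power of the logarithm suffices for every separated sequence, and Khintchine's theorem fails for some sequence $\alpha_n=n+o(1)$.
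\end{abstract}

\maketitle

\section{Introduction}

The letters $p,p'$ are reserved for primes, $\varphi$ and $\Lambda$ are the functions of Euler and von Mangoldt, and $\omega(n)$ counts the distinct prime factors of $n$. We write $\lambda$ for Lebesgue measure, $\dim$ for Hausdorff dimension and $\|x\|$ for the distance from $x$ to $\Z$. A subset of $\R$ or of $(0,\infty)$ is \emph{full} if its complement there is null.

Let $\A=(\alpha_n)$ be a sequence of real numbers tending to infinity and let $\psi:\N\to[0,1/2]$. Finitely many terms never matter, so we may suppose that $\alpha_n\ge3$. Put
\[
W(\A,\psi):=\{x\in\R:\ \|\alpha_nx\|<\psi(n)\text{ for infinitely many }n\}.
\]
For integer $\alpha_n$ the measure of this set is known. After a series of results under `extra divergence' hypotheses, beginning with Haynes, Pollington and Velani \cite{HPV}, the Duffin--Schaeffer conjecture \cite{DS} was proved by Koukoulopoulos and Maynard \cite{KM}. They deduced Catlin's conjecture \cite{Cat}: $W(\N,\psi)$ is null or full according as
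\begin{equation}\label{catlin}
\sum_{q}\varphi(q)\sup_{d\ge1}\frac{\psi(dq)}{dq}
\end{equation}
converges or diverges.

Our aim is to answer the same question for real denominators $\alpha_n$. Here there are no reduced fractions and no Euler function. There is also no periodicity, so the zero--one laws of Cassels and Gallagher are unavailable.

Under the substitution $y=1/x$ the question becomes part of an older one. For a measurable set $U\subset[2,\infty)$ let
\begin{align*}
M(U)&:=\{y>0:\ my\in U\text{ for infinitely many }m\in\N\},\\
P(U)&:=\{y>0:\ py\in U\text{ for infinitely many primes }p\}.
\end{align*}
If $\lambda(U)<\infty$ then $M(U)$ is null. Lekkerkerker \cite{Lek} showed in 1958 that the converse is false; see also Haight \cite{Hai}. Haight and von Weizs\"acker asked whether there is at least a zero--one law, and Buczolich and Mauldin \cite{BM} constructed an open set $U$ for which $M(U)$ is neither null nor full. So some regularity has to be assumed.

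For $0<\theta<1$, call $U$ \emph{$\theta$-regular} if it is the union of a set of finite measure and a family of intervals
\[
B(\alpha):=(\alpha-\alpha^{-\theta},\,\alpha+\alpha^{-\theta}).
\]
An open interval with centre $\alpha$ and radius at least $\alpha^{-\theta}$ is a union of such intervals. Nothing is assumed about the number or position of the intervals. The role of the supremum in \eqref{catlin} is played by the set
\[
U^*:=\{t\ge2:\ dt\in U\text{ for some integer }d\text{ with }1\le d\le t\}.
\]

\begin{theorem}\label{main}
Let $U$ be $\theta$-regular for some $\theta<1/3$. Then $M(U)$ is null or full according as
\begin{equation}\label{crit}
\int_{U^*}\frac{dt}{\log t}
\end{equation}
converges or diverges. The convergence statement holds for every measurable $U$.
\end{theorem}

\begin{corollary}\label{corcat}
Suppose that $\alpha_n\gg n^{3+\epsilon}$ for some $\epsilon>0$. Let $\psi$ be arbitrary and put $U=\bigcup_n(\alpha_n-\psi(n),\alpha_n+\psi(n))$. Then $W(\A,\psi)$ is null or full according as \eqref{crit} converges or diverges.
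\end{corollary}

Catlin's conjecture is derived from a statement about reduced fractions. Theorem \ref{main} is derived from a statement about prime multiples.

\begin{theorem}\label{prime}
Let $U$ be $\theta$-regular for some $\theta<1/3$. Then $P(U)$ is null or full according as $\int_Udt/\log t$ converges or diverges.
\end{theorem}

Call $\A$ \emph{separated} if $\inf_n(\alpha_{n+1}-\alpha_n)>0$.

\begin{corollary}\label{corlog}
Let $\A$ be separated with $\alpha_n\gg n^{3+\epsilon}$. The inequality $|\alpha_nx-p|<\psi(n)$ has infinitely many solutions for almost all $x>0$ if
\begin{equation}\label{logsum}
\sum_n\frac{\psi(n)}{\log\alpha_n}=\infty,
\end{equation}
and for almost no $x>0$ otherwise. In particular \eqref{logsum} implies that $W(\A,\psi)$ is full. This implication fails if $\log t$ is replaced by any positive function that is $o(\log t)$.
\end{corollary}

One logarithm of extra divergence was proposed in \cite[Problem 2]{HPV} as a step towards the Duffin--Schaeffer conjecture. For real denominators it is the exact threshold.

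For sequences that grow more slowly we do not obtain an exact criterion. We do obtain full measure under extra divergence, and hence the dimension.

\begin{theorem}\label{extra}
Let $\A$ be separated. Then $W(\A,\psi)$ is full in each of the following cases.
\begin{itemize}
\item[(i)] For some $\epsilon>0$ we have $\alpha_n\gg n^{1+\epsilon}$ and $\sum_n\psi(n)(\log\alpha_n)^{-1-\epsilon}=\infty$.
\item[(ii)] We have $\sum_n\psi(n)(\log\alpha_n)^{-C}=\infty$, where $C$ is a certain absolute constant.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cordim}
For every separated $\A$ and every $\psi$ we have $\dim W(\A,\psi)=\min\{1,s_0\}$, where $s_0:=\inf\{s>0:\sum_n\alpha_n(\psi(n)/\alpha_n)^s<\infty\}$.
\end{corollary}

The logarithm is needed even when $\psi$ is monotonic and $\A$ is very close to $\N$.

\begin{theorem}\label{counter}
There is a sequence $\alpha_n=n+o(1)$ such that, for almost every $x$ and every $\epsilon>0$,
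\[
\|\alpha_nx\|\ge\frac1{n(\log n)^{\epsilon}}\qquad\text{for all large }n.
\]
\end{theorem}

Earlier metric results for non-integer sequences are described in \cite{HarB}. The closest to Theorem \ref{prime} is Harman's work \cite{Har} on primes of the form $\lfloor\alpha_nx\rfloor$, where the intervals have a fixed length. Bounding overlaps by a sieve is an idea from his work on prime numerators. Koukoulopoulos, Lamzouri and Lichtman \cite{KLL} applied the methods of \cite{KM} to real numbers in solving a problem of Erd\H os on integer dilates. Their averages are over intervals of length tending to infinity, so only exactly rational ratios cause correlations. Our averages are over a fixed interval, and the main difficulty comes from ratios that are merely close to rationals. For results with logarithmic extra divergence along arbitrary integer sequences see \cite{AEM,HM}. Our proof uses the main estimate of \cite{KM}, so it is not a new proof of the integer case.

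\section{Preliminaries for Theorem \ref{prime}}\label{prelim}

The first lemma replaces the zero--one law. Arguments of this kind are developed in \cite{BHV}.

\begin{lemma}\label{second}
Let $I$ be a compact interval and let $F_1,F_2,\dots$ be nonnegative functions, bounded in $L^2(I)$. Suppose there is $c>0$ such that $\liminf_j\int_{I'}F_j\ge c\lambda(I')$ for every interval $I'\subset I$. Then for almost every $y\in I$ we have $F_j(y)>0$ for infinitely many $j$.
\end{lemma}

\begin{proof}
Otherwise there is a set $X\subset I$ of positive measure on which $F_j$ vanishes for all large $j$. Take a finite union of intervals $Y\subset I$ with $\lambda(X\triangle Y)<\eta$. By Cauchy--Schwarz,
$c(\lambda(X)-\eta)\le\liminf_j\int_{Y\setminus X}F_j\ll\eta^{1/2}$. This is false for small $\eta$.
\end{proof}

Write $\LL_t(n):=\sum_{p\mid n,\ p\ge t}1/p$. The next lemma is \cite[Proposition 5.4]{KM}. It is stated there with total mass in $[1,2]$, and a smaller mass is handled by adding points to the support.

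\begin{lemma}[Koukoulopoulos--Maynard]\label{KM}
Let $\Psi:\N\to[0,1/2]$ have finite support, with $\sum_n\Psi(n)\varphi(n)/n\le2$, and let $t\ge1$. Then
\[
\sum\frac{\Psi(n)\varphi(n)}{n}\cdot\frac{\Psi(n')\varphi(n')}{n'}\ll\frac1t,
\]
where the sum is over the pairs $(n,n')$ with
\[
\max\{n'\Psi(n),n\Psi(n')\}\le t\gcd(n,n'),\qquad \LL_t\big(nn'/\gcd(n,n')^2\big)\ge10.
\]
\end{lemma}

We also use two standard upper bounds. If $f$ is multiplicative and $0\le f\le c$ on prime powers, then for $Y\ge1$
\begin{equation}\label{mult}
\sum_{n\le Y}f(n)\ll_cY\exp\Big(\sum_{p\le Y}\frac{f(p)-1}{p}\Big);
\end{equation}
see \cite[Theorem 01]{HT}. Next let $K,L\in\N$ be coprime and let $j\ne0$ be coprime to $KL$. The integer solutions of $Ku-Lv=j$ have the form $(u_0+Lg,v_0+Kg)$. As $g$ runs over an interval of length $G\ge2$, the number of solutions with $u$ and $v$ both prime is
\begin{equation}\label{sieve}
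\ll\frac{KL}{\varphi(KL)}\cdot\frac{|j|}{\varphi(|j|)}\cdot\frac{G}{(\log G)^2};
\end{equation}
see \cite[Theorem 2.3]{HR}. For $r\in\N$ and $Y>0$ put
\[
\Theta_r(Y):=\frac{r}{\varphi(r)}\cdot\frac1Y\sum_{\substack{1\le j\le Y\\ \gcd(j,r)=1}}\frac{j}{\varphi(j)}.
\]
By \eqref{mult},
\begin{equation}\label{theta}
\Theta_r(Y)\ll\exp\Big(\sum_{p\mid r,\ p>Y}\frac1p\Big).
\end{equation}

Now fix $\theta\in(0,1)$ and $I=[a,b]$ with $0<a<1<b$. Implied constants, and the meaning of `large', may depend on $\theta$ and $I$. For large $\alpha$ and integers $i\ge0$ with $2^i\le\log\alpha$, put
\[
\mu(\alpha):=\frac{\alpha^{-\theta}}{\log\alpha},\qquad E(\alpha,i,p):=\{y\in I:\ 2^ipy\in B(\alpha)\}.
\]
Only $i=0$ is needed for Theorem \ref{prime}. For a fixed interval $[a',b']\subset I$, the prime number theorem gives
\begin{equation}\label{first}
2^i\sum_p\lambda\big(E(\alpha,i,p)\cap[a',b']\big)\sim2\mu(\alpha)\log(b'/a')\qquad(\alpha\to\infty),
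\end{equation}
uniformly in $i$. For fixed large $\alpha$ the sets $E(\alpha,i,p)$ are pairwise disjoint. For $\alpha<\beta$ put
\[
\Omega_{i,i'}(\alpha,\beta):=2^{i+i'}\sum_{p\ne p'}\lambda\big(E(\alpha,i,p)\cap E(\beta,i',p')\big).
\]
The following is our substitute for the overlap estimate of Pollington and Vaughan \cite{PV}.

\begin{lemma}\label{overlap}
For large $\alpha<\beta$ one of the following holds.
\begin{itemize}
\item[(a)] $\Omega_{i,i'}(\alpha,\beta)\ll\mu(\alpha)\mu(\beta)$ for all $i,i'$.
\item[(b)] We have $\log\beta\ll\log\alpha$, and there are $J>0$ and coprime positive integers $k,l\le\beta$ such that
\[
k,l\le J\alpha^\theta,\qquad|k\alpha-l\beta|\le J,\qquad\Omega_{i,i'}(\alpha,\beta)\ll\mu(\alpha)\mu(\beta)\,\Theta_r(2^{-s}J)
\]
for all $i,i'$. Here $r$ is the odd part of $kl$ and $2^s=\gcd(2^ik,2^{i'}l)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Delta=\alpha^{-1-\theta}$ and give $\R^2$ the norm
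\[
|(u,v)|:=\max\Big\{\frac{|u|}{\alpha},\ \frac1\Delta\Big|\frac u\alpha-\frac v\beta\Big|\Big\}.
\]
Write $m=2^ip$ and $m'=2^{i'}p'$. If $y\in E(\alpha,i,p)\cap E(\beta,i',p')$ then $m/\alpha$ and $m'/\beta$ both equal $1/y+O(\Delta)$. Hence
\begin{equation}\label{region}
m\asymp\alpha,\qquad m'\asymp\beta,\qquad|(m,m')|\ll1.
\end{equation}
Each intersection has measure $\ll\beta^{-1-\theta}$.

The unit ball has area $4A$, where $A:=\Delta\alpha\beta=\beta\alpha^{-\theta}\ge\beta^{1-\theta}$. Let $(l,k)$ be a shortest nonzero integer vector with $l\ge0$, and let $\rho$ be its norm. Then $\gcd(k,l)=1$, and Minkowski's theorem gives $\rho\le\beta^{-\eta}$ with $\eta=(1-\theta)/2$.

Suppose that $l=0$. Then $\beta\Delta=1/\rho\ge\beta^\eta$. There are $\ll2^{-i}\alpha/\log\alpha$ choices of $p$. For each of them, \eqref{region} and the Brun--Titchmarsh inequality leave $\ll2^{-i'}\beta\Delta/\log\beta$ choices of $p'$. Since $A\beta^{-1-\theta}=(\alpha\beta)^{-\theta}$, this gives (a).

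Suppose that $l\ge1$. The definition of the norm gives
\[
1\le l\le\rho\alpha,\qquad1\le k\le2\rho\beta,\qquad|k\alpha-l\beta|\le A\rho.
\]
In particular $\alpha\ge\beta^\eta$. Under \eqref{region} we have
\[
|km-lm'|=\alpha\beta\Big|\Big(\frac k\beta-\frac l\alpha\Big)\frac m\alpha+\frac l\alpha\Big(\frac m\alpha-\frac{m'}\beta\Big)\Big|\le cA\rho=:J
\]
for a constant $c\ge2$. Since $J\alpha^\theta=c\rho\beta$, the inequalities for $k$ and $l$ in (b) hold.

Put $K=2^{i-s}k$, $L=2^{i'-s}l$ and $j=Kp-Lp'$. Then $K$ and $L$ are coprime integers and $|j|\le2^{-s}J$. We have $p\gg\alpha/\log\alpha$ and $l\le\alpha^{1-\eta}$, so $p\nmid L$. Similarly $p'\nmid K$. Therefore $\gcd(j,KL)=1$, and $j\ne0$ because $p\ne p'$.

For fixed $j$, passing to the next integer solution of $Ku-Lv=j$ changes $(2^iu,2^{i'}v)$ by $2^{i+i'-s}(l,k)$. So \eqref{region} confines the parameter $g$ to an interval of length $O(G)$, where
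\[
G=2^{s-i-i'}/\rho\ge\beta^\eta/(\log\beta)^2.
\]
Applying \eqref{sieve} and summing over $j$, we find that the number of pairs $(p,p')$ is
\[
\ll\frac{G}{(\log\beta)^2}\,2^{-s}J\,\Theta_r(2^{-s}J)\ll\frac{2^{-i-i'}A}{(\log\beta)^2}\,\Theta_r(2^{-s}J).
\]
Multiplying by $2^{i+i'}\beta^{-1-\theta}$ gives (b).
\end{proof}

Finally, let $U$ be $\theta$-regular. Choose a maximal family of pairwise disjoint intervals $B(\alpha)\subset U$, and let $S_U$ be the set of their centres. This set is locally finite. After enlargement by a factor $5$ the chosen intervals cover $U$ up to a set of finite measure. Hence, for $\epsilon\ge0$,
\begin{equation}\label{discrete}
\int_U\frac{dt}{(\log t)^{1+\epsilon}}=\infty\quad\Longrightarrow\quad\sum_{\alpha\in S_U}\frac{\mu(\alpha)}{(\log\alpha)^\epsilon}=\infty.
\end{equation}

\section{Proof of Theorem \ref{prime}}

The convergence case follows from the Borel--Cantelli lemma, since
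\[
\sum_p\lambda(I\cap p^{-1}U)=\int_U\ \sum_{t/b\le p\le t/a}\frac1p\ dt\ll\int_U\frac{dt}{\log t}.
\]

In the divergence case, \eqref{discrete} provides finite sets $S\subset S_U$ with $\min S$ arbitrarily large and $1\le\sum_{\alpha\in S}\mu(\alpha)\le2$. Put
\[
F=\sum_{\alpha\in S}\sum_p\one_{E(\alpha,0,p)}.
\]
If $F(y)>0$ then $py\in U$ for some $p\gg\min S$. By \eqref{first} and Lemma \ref{second}, it suffices to show that $\int F^2\ll1$. The intervals $B(\alpha)$ are disjoint, so $\int F^2=\int F+2\sum_{\alpha<\beta}\Omega_{0,0}(\alpha,\beta)$. Thus we must prove that
\begin{equation}\label{goal}
\sum_{\alpha,\beta\in S,\ \alpha<\beta}\Omega_{0,0}(\alpha,\beta)\ll1.
\end{equation}

There are three steps. We first form a graph from the pairs with abnormally large overlap. We then show that, within two edges of a given vertex, the approximate rational relations between the points can all be made exact at once. Lastly we apply Lemma \ref{KM} to the resulting rationals.

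\medskip
\emph{Step 1.} For $t\ge2$, call a pair $\alpha<\beta$ in $S$ a \emph{$t$-edge} if there are coprime positive integers $k,l$ with
\begin{equation}\label{edge}
k,l\le t\alpha^\theta,\qquad|k\alpha-l\beta|\le t,\qquad\LL_{t^4}(kl)\ge10.
\end{equation}
Fix one such $(k,l)$ and call it the \emph{label} of the edge. Let $\nu(t)$ be the sum of $\mu(\alpha)\mu(\beta)$ over all $t$-edges. We will show that
\begin{equation}\label{nu}
\nu(t)\ll1/t.
\end{equation}

This implies \eqref{goal}, as follows. Let $t_h=\exp(e^h)$ for integers $h\ge0$, and consider a pair in case (b) of Lemma \ref{overlap}. If $\LL_{t_0^4}(kl)<10$ then $\Theta_r(J)\ll1$ by \eqref{theta}. Otherwise let $h$ be maximal with $\LL_{t_h^4}(kl)\ge10$. Then
\[
\Theta_r(J)\ll\exp\Big(\sum_{J<p<t_{h+1}^4}\frac1p\Big).
\]
If $J>t_h$ this is $O(1)$, by Mertens' theorem. If $J\le t_h$ it is $O(e^h)$, and the pair is a $t_h$-edge. So the sum in \eqref{goal} is $\ll1+\sum_he^h\nu(t_h)\ll1$.

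Now fix $t$. For $v\in S$, let $\mathcal E_v$ be the set of $t$-edges $(\alpha,\beta)$ such that $\beta\le v$ and $(\alpha,v)$ is also a $t$-edge. Let $\nu_v$ be the sum of $\mu(\alpha)\mu(\beta)$ over $\mathcal E_v$. By Cauchy--Schwarz,
\[
\nu(t)^2\le2\sum_{\alpha\in S}\mu(\alpha)\Big(\sum_{\beta:\ (\alpha,\beta)\text{ a $t$-edge}}\mu(\beta)\Big)^2\le4\sum_{v\in S}\mu(v)\nu_v\le8\max_v\nu_v.
\]
Hence \eqref{nu} follows once we prove that $\nu_v\ll t^{-2}$.

\medskip
\emph{Step 2.} Fix $v$ with $\mathcal E_v\ne\emptyset$, and let $S_v$ be the set of endpoints of edges in $\mathcal E_v$. In \eqref{edge} the number $kl$ has at least $10t^4$ prime factors. Thus $2^{10t^4}\le t^2\alpha$, and so $t\le\log\alpha\le\log v$. If $(\alpha,v)$ is a $t$-edge then $v\le t\alpha^{1+\theta}+t\le\alpha^2$. Therefore $S_v\subset[v^{1/2},v]$.

For $\gamma\in S_v$ consider the fractions $u/w$, not necessarily reduced, such that
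\begin{equation}\label{model}
1\le u,w\le t^2v^{2\theta},\qquad|w\gamma-uv|\le2t^2v^\theta.
\end{equation}
Any two of them satisfy
\begin{equation}\label{unique}
|uw'-u'w|\le4t^4v^{3\theta-1}<1,
\end{equation}
because $\theta<1/3$, $t\le\log v$ and $v$ is large. So they all have the same value, which we denote by $\xi(\gamma)$.

Such fractions exist. Let $(\alpha,\beta)\in\mathcal E_v$ have label $(k,l)$, and let $(\alpha,v)$ have label $(k_0,l_0)$. Then $l_0/k_0$ satisfies \eqref{model} for $\alpha$. The identity
\[
lk_0\beta-kl_0v=k_0(l\beta-k\alpha)+k(k_0\alpha-l_0v)
\]
shows that $kl_0/(lk_0)$ satisfies \eqref{model} for $\beta$. Consequently
\begin{equation}\label{cocycle}
\xi(\beta)/\xi(\alpha)=k/l\qquad\text{for every edge in $\mathcal E_v$ with label $(k,l)$.}
\end{equation}
Moreover $k/l\le2v/\alpha$ and $k_0\ge v/(2\alpha)$. So the same identity gives $|\beta-\xi(\beta)v|\le t+4t$. Since also $|\alpha-\xi(\alpha)v|\le t$, we have
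\begin{equation}\label{fibre}
|\gamma-\xi(\gamma)v|\le5t\qquad(\gamma\in S_v).
\end{equation}

\medskip
\emph{Step 3.} Put $n(\gamma):=(\lfloor v\rfloor!)^2\,\xi(\gamma)$. In \eqref{model} we have $u,w\le v$. Hence $n(\gamma)$ is an integer whose prime factors are exactly the primes up to $v$, and
\[
\frac{\varphi(n(\gamma))}{n(\gamma)}=\kappa:=\prod_{p\le v}\Big(1-\frac1p\Big),\qquad\frac1{\log v}\ll\kappa\le\frac1{\log v}.
\]
Let $\sigma(n)$ be the sum of $\gamma^{-\theta}$ over the $\gamma\in S_v$ with $n(\gamma)=n$. Then
\begin{equation}\label{mass}
\kappa\sum_n\sigma(n)\le\sum_{\gamma\in S_v}\mu(\gamma)\le2.
\end{equation}
The intervals $B(\gamma)$ are disjoint. So for any subset of $S$ that lies in an interval of length $H$,
\begin{equation}\label{pack}
\sum\gamma^{-\theta}\le H/2+\max\gamma^{-\theta}.
\end{equation}
With \eqref{fibre} this gives $\sigma(n)\le6t$.

Let $e(n,n')$ be the sum of $(\alpha\beta)^{-\theta}$ over the edges $(\alpha,\beta)\in\mathcal E_v$ with $n(\alpha)=n$ and $n(\beta)=n'$. Since $S_v\subset[v^{1/2},v]$,
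\[
\nu_v\ll\kappa^2\sum_{n,n'}e(n,n').
\]
Suppose that $e(n,n')>0$ and write $n'/n=k/l$ in lowest terms. By \eqref{cocycle}, all the edges counted have label $(k,l)$. In particular $\LL_{t^4}(kl)\ge10$. For fixed $\alpha$, the possible $\beta$ lie in an interval of length $2t/l$ and satisfy $\beta^{-\theta}\le\alpha^{-\theta}\le t/l$. For fixed $\beta$, the possible $\alpha$ lie in an interval of length $2t/k$ and satisfy $\alpha^{-\theta}\le t/k$. By \eqref{pack}, $e(n,n')$ is at most $2t\sigma(n)/l$ and at most $2t\sigma(n')/k$. Together with the trivial bound, this gives
\[
e(n,n')\le\sigma(n)\sigma(n')\min\Big\{1,\frac{2t}{R}\Big\},\qquad R:=\max\{k\sigma(n),l\sigma(n')\}.
\]

By \eqref{mass}, the pairs with $R>t^3$ contribute $O(t^{-2})$ to $\nu_v$. For the other pairs put $\Psi=\sigma/(12t)$, which takes values in $[0,1/2]$. They satisfy
\[
\frac{\max\{n'\Psi(n),n\Psi(n')\}}{\gcd(n,n')}=\frac{R}{12t}\le t^4.
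\]
Lemma \ref{KM}, with $t^4$ in place of $t$, shows that they contribute $\ll(12t)^2t^{-4}$. Thus $\nu_v\ll t^{-2}$, and the theorem follows. \hfill$\Box$

\medskip
\noindent\emph{Remark.} The exponent $1/3$ comes from \eqref{unique}. That inequality says that the labels around a cycle of length four, which multiply to approximately $1$, multiply to exactly $1$.

\section{Proof of Theorem \ref{main}}

The following lemma shows that the first few contractions $d^{-1}X$ of a set $X$ control all of them. It needs no regularity.

\begin{lemma}\label{contract}
Fix $0<\delta\le1/4$. Let $N$ be large, let $X\subset[N,N^{1+\delta}]$ be measurable, and put $V=\bigcup_{d\ge1}d^{-1}X$. Then, with constants depending only on $a,b,\delta$,
\[
\lambda(V\cap[a,b])\log N\ll\lambda(V\cap[a,\infty))\ll\lambda(V\cap[N^{1-\delta},\infty)).
\]
\end{lemma}

\begin{proof}
Let $0<T<T'<N$ and $t\in V\cap[T,T']$. Then $dt\in X$ for some $d\ge N/T'$, and $nt\in V$ for every $n\mid d$. Chebyshev's identity $\log d=\sum_{n\mid d}\Lambda(n)$ gives $\log(N/T')\le\sum_n\Lambda(n)\one_V(nt)$. Integrating over $t$ and using Mertens' theorem, we obtain
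\begin{align*}
\lambda(V\cap[T,T'])\log\frac N{T'}&\le\int_{V\cap[T,\infty)}\ \sum_{u/T'\le n\le u/T}\frac{\Lambda(n)}n\ du\\
&\le\Big(\log\frac{T'}T+O(1)\Big)\lambda(V\cap[T,\infty)).
\end{align*}
The choice $[T,T']=[a,b]$ gives the first inequality.

For the second, put $G(s)=\lambda(V\cap[N^{1-s},\infty))$. Take $T=N^{1-s}$ and $T'=N^{1-3s/4}$, where $s\ge\delta$. For large $N$ we get $G(s)-G(3s/4)\le G(s)/2$, that is, $G(s)\le2G(3s/4)$. A bounded number of iterations gives $G(2)\ll G(\delta)$. As $N^{-1}\le a$, this suffices.
\end{proof}

Let $U$ be measurable and $0<\delta\le1/4$. Put $N_j=\exp((1+\delta)^j)$ and
\[
X_j=U\cap[N_j,N_{j+1}),\qquad V_j=\bigcup_{d\ge1}d^{-1}X_j,\qquad V_j'=V_j\cap[N_j^{1-\delta},\infty).
\]
We claim that \eqref{crit} converges if and only if
\begin{equation}\label{series}
\sum_j\frac{\lambda(V_j')}{\log N_j}<\infty.
\end{equation}
If $t\in V_j'$ then $dt\in U$ for some $d\le N_j^{2\delta}\le t$. So $V_j'\subset U^*$ for large $j$. The sets $V_j'\subset[N_j^{1-\delta},N_j^{1+\delta}]$ have bounded overlap, and one implication follows. Conversely, every large $t\in U^*$ lies in $V_j\cap[N_j^{1/2},\infty)$ for some large $j$. By Lemma \ref{contract} this set has measure $\ll\lambda(V_j')$, and the other implication follows.

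Suppose that \eqref{crit} converges. Then $\sum_j\lambda(V_j\cap I)<\infty$ by Lemma \ref{contract} and \eqref{series}. Every point of $M(U)$ lies in infinitely many $V_j$. So $M(U)$ is null.

Now let $U$ be $\theta$-regular with $\theta<1/3$, and suppose that \eqref{crit} diverges. Since $\lambda(V_j')\ll\lambda(X_j)\log N_j$, the integral \eqref{crit} converges for sets of finite measure. Also $(U_0\cup U_1)^*=U_0^*\cup U_1^*$. We may therefore assume that $U$ is a union of intervals $B(\alpha)$. Choose $\delta$ so small that
\[
\theta':=\frac{\theta+3\delta}{1-3\delta}<\frac13.
\]
Let $U'$ be the union of the intervals $d^{-1}B(\alpha)$, where $B(\alpha)\subset U$, $\alpha$ is large and $d\le\alpha^{3\delta}$. Such an interval has centre $\alpha/d\ge\alpha^{1-3\delta}$ and radius at least $\alpha^{-\theta-3\delta}\ge(\alpha/d)^{-\theta'}$. Hence $U'$ is $\theta'$-regular. It contains $V_j'$ for all large $j$, and \eqref{series} fails, so $\int_{U'}dt/\log t=\infty$. By Theorem \ref{prime}, $P(U')$ is full. Finally $py\in d^{-1}B(\alpha)$ implies $dpy\in U$, so $P(U')\subset M(U)$. \hfill$\Box$

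\subsection{Proof of Corollary \ref{corcat}}\label{translate}
Let $y=1/x\in I$. The inequality $|\alpha_nx-m|<\psi(n)$ says that $|y-\alpha_n/m|<y\psi(n)/m$. The condition $|my-\alpha_n|<\psi(n)$ says that $|y-\alpha_n/m|<\psi(n)/m$. By Cassels' lemma \cite[Lemma 2.1]{HarB}, if a sequence of intervals has radii tending to zero, then multiplying the radii by a positive constant changes its $\limsup$ set only by a null set. So, up to null sets, $x\in W(\A,\psi)$ if and only if $1/|x|\in M(U)$. In the same way, prime numerators correspond to $P(U)$.

If $\sum_n\alpha_n^{-\theta}<\infty$ then $U$ is $\theta$-regular, because the intervals with $\psi(n)<\alpha_n^{-\theta}$ have finite total length. Now apply Theorem \ref{main} with $1/(3+\epsilon)<\theta<1/3$. \hfill$\Box$

\subsection{Proof of Corollary \ref{corlog}}
When $\A$ is separated, the intervals forming $U$ have bounded overlap. So \eqref{logsum} is equivalent to $\int_Udt/\log t=\infty$, and Theorem \ref{prime} applies as in \S\ref{translate}.

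For sharpness we adapt the example of Duffin and Schaeffer. Let $g(t)=o(\log t)$ be positive. Take integers $K_1<K_2<\cdots$ increasing rapidly. Let $\A$ consist of the numbers $K_j^5/k$ with $1\le k\le K_j$, and give $K_j^5/k$ the error $2^{-j}/k$. Then $\A$ is separated and $\alpha_n\gg n^4$. If $K_j$ is large enough, the $j$th block contributes at least $1$ to $\sum_n\psi(n)/g(\alpha_n)$. But a solution in the $j$th block forces $\|K_j^5x\|<2^{-j}$. Hence $W(\A,\psi)$ is null. \hfill$\Box$

\section{Extra divergence}

\subsection{Proof of Theorem \ref{extra}(i)}
In place of Lemma \ref{KM} we average over scales, an idea due to Aistleitner, Lachmann, Munsch, Technau and Zafeiropoulos \cite{ALMTZ}. They rescale $\psi$. That would not affect the quantity $|k\alpha-l\beta|$, so we rescale the numerators instead.

We may assume that $\epsilon\le1$. By \S\ref{translate}, the set $U$ is $\theta$-regular for some $\theta<1$, and it suffices to show that $M(U)$ is full. Put
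\[
w(\alpha)=(\log\alpha)^{-\epsilon},\qquad H(\alpha)=\lfloor\tfrac\epsilon2\log_2(\log\alpha)\rfloor,
\]
so that $w(\alpha)\le4^{-H(\alpha)}$. By \eqref{discrete} there are finite sets $S\subset S_U$ with $\min S$ arbitrarily large and $1\le\sum_{\alpha\in S}w(\alpha)\mu(\alpha)\le2$. Let
\[
F=\sum_{\alpha\in S}\frac{w(\alpha)}{H(\alpha)}\sum_{i=1}^{H(\alpha)}2^i\sum_p\one_{E(\alpha,i,p)}.
\]
By \eqref{first} and Lemma \ref{second}, we only need $\int F^2\ll1$.

Given $y$, $p$ and $i'$, at most one $\beta\in S$ has $y\in E(\beta,i',p)$, and the coefficient of that term is at most $2^{-i'}$. So the terms of $\int F^2$ with $p=p'$ contribute at most $\int F\ll1$.

For the remaining terms it suffices to show that, in case (b) of Lemma \ref{overlap}, the mean of $\Theta_r(2^{-s}J)$ over $1\le i\le H(\alpha)$ and $1\le i'\le H(\beta)$ is bounded. Let $z=\log\beta$. Since $r\le\beta^2$, we have $\LL_z(r)\ll1$. So $\Theta_r(Y)\ll1$ for $Y\ge z$, by \eqref{theta}. Also
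\[
\sum_{s:\ 2^{-s}J<z}\Theta_r(2^{-s}J)\le\frac{2r}{\varphi(r)}\sum_{\substack{j\le z\\ \gcd(j,r)=1}}\frac1{\varphi(j)}\ll\frac r{\varphi(r)}\prod_{p\le z,\ p\nmid r}\Big(1+\frac1p\Big)\ll\log z.
\]
We have $s=\min\{i+v_2(k),\,i'+v_2(l)\}$, where $v_2$ is the $2$-adic valuation. So each value of $s$ arises from a proportion at most $2/H(\alpha)$ of the pairs $(i,i')$. As $\log z\ll\log\log\alpha\ll H(\alpha)$, the mean is bounded. \hfill$\Box$

\subsection{Proof of Theorem \ref{extra}(ii)}
Here the progressions in Lemma \ref{overlap} may be too short to sieve. We use numerators $qp$ with $q$ a small prime, and split the frequencies as Matom\"aki and Radziwi{\l}{\l} do \cite{MR}. For related mean values treated by lattice point counting, see \cite{HB}.

Let $C_0$ be a large absolute constant and put $C=2C_0+4$. After rescaling, $\alpha_{n+1}-\alpha_n\ge1$. For infinitely many $N=2^j$, the sum of $\psi(n)$ over $N\le\alpha_n<2N$ exceeds $(\log N)^{C-2}$. Fix such a large $N$ and put $Z=(\log N)^{C_0}$. Discard the terms with $\psi(n)<1/N$ and sort the rest dyadically. This gives a set $S\subset[N,2N)$ of $K\le N$ terms of $\A$, each with error at least $Z^2/K$. We show that the measure of the set of $x\in I$ with $\|\alpha x\|\ge Z^2/K$ for all $\alpha\in S$ tends to zero as $N\to\infty$. This implies the result.

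Put $X=N/Z$ and $T=4bNK/Z^2$. Then $8N\le T\le N^2$ and $T\ll\min\{X^2,KX\}$. Fix a smooth $\phi\ge0$ supported in $[-1,1]$ with integral $1$. Fix a smooth compactly supported $w$ equal to $1$ on $[\log(a/4),\log(4b)]$. Let $\mathcal Q$ be the set of primes in $(Z,2Z]$, and put
\[
F(u)=\frac1{K|\mathcal Q|}\sum_{\alpha\in S}\sum_{q\in\mathcal Q}\sum_p\frac{\log p}p\,w\Big(\log\frac pX\Big)\,T\phi\Big(T\Big(u-\log\frac{qp}\alpha\Big)\Big).
\]
If $x\in I$ and $F(\log x)\ne0$, then $|\alpha x-qp|<Z^2/K$ for some $\alpha,q,p$. Define $F_0$ in the same way, but replace $\sum_p(\log p)p^{-1}f(p)$ by $\int_0^\infty f(\xi)\,d\xi/\xi$. Then $F_0(\log x)=1$ on $I$. By Plancherel's theorem it suffices to prove that
\begin{equation}\label{planch}
\int_\R|\widehat\phi(t/T)D(t)Q(t)R(t)|^2\,dt=o(1),
\end{equation}
where $\widehat f(t)=\int f(u)e^{-itu}du$ and
\[
D(t)=\frac1K\sum_{\alpha\in S}\alpha^{it},\quad Q(t)=\frac1{|\mathcal Q|}\sum_{q\in\mathcal Q}q^{-it},\quad R(t)=\sum_p\frac{\log p}{p^{1+it}}\,w\Big(\log\frac pX\Big)-X^{-it}\widehat w(t).
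\]

We first claim that
\begin{equation}\label{base}
\int_\R|\widehat\phi(t/T)D(t)R(t)|^2\,dt\ll(\log N)^2.
\end{equation}
The term with $\widehat w$ contributes $O(1)$. By Plancherel's theorem, the sum over primes contributes $\ll T(\log N)^2(KX)^{-2}$ times the number of solutions of
\[
|\log(p\alpha'/p'\alpha)|\le2/T,\qquad\alpha,\alpha'\in S,\quad p,p'\asymp X.
\]
If $p=p'$ then $\alpha=\alpha'$, which gives $O(KX)$ solutions. If $p\ne p'$ and $\alpha,\alpha'$ are fixed, then $(p,p')$ is a primitive lattice point in a sector at the origin of area $O(X^2/T)$. Order these points by slope. Consecutive points form with the origin non-overlapping triangles of area at least $1/2$, so there are $O(1+X^2/T)$ of them. The total number of solutions is therefore $O(K^2X^2/T)$, and \eqref{base} follows.

By \eqref{base}, the $t$ with $|Q(t)|\le(\log N)^{-2}$ contribute $o(1)$ to \eqref{planch}. So do the $t$ with $|t|>N^3$, since $R$ is bounded and $\widehat\phi$ decays rapidly. Let $\mathcal T$ be the set of remaining $t$, and put $h=\lfloor3\log N/\log(2Z)\rfloor$. The Dirichlet polynomial $Q^h$ has length at most $N^3$, and the squares of its coefficients sum to at most $h!/|\mathcal Q|^h$. The mean value theorem \cite[Theorem 6.1]{Mon} gives
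\[
\lambda(\mathcal T)\ll N^3\Big(\frac{h(\log N)^4}{|\mathcal Q|}\Big)^h\le N^3\Big(\frac{(\log N)^6}{2Z}\Big)^h\le2Z(\log N)^{6h}\ll N^{19/C_0}.
\]

It remains to show that $\int_{\mathcal T}|R|^2=o(1)$. Let $\varrho$ run over the nontrivial zeros of the Riemann zeta function. For $|t|\le N^3$, the explicit formula and the usual zero count give
\[
R(t)\ll X^{-1/2}+\sum_\varrho\frac{X^{\Re\varrho-1}}{1+|\Im\varrho-t|^2},\qquad\sum_\varrho\frac1{1+|\Im\varrho-t|^2}\ll\log N.
\]
So for fixed $\eta\in(0,1/2)$, by Cauchy--Schwarz,
\begin{equation}\label{zeros}
\int_{\mathcal T}|R|^2\ll\lambda(\mathcal T)X^{-2\eta}(\log N)^2+\log N\sum_{\substack{\Re\varrho>1-\eta\\|\Im\varrho|\le2N^3}}X^{2\Re\varrho-2}.
\end{equation}
The number of zeros with $\Re\varrho\ge\sigma$ and $|\Im\varrho|\le H$ is $\ll H^{c(1-\sigma)^{3/2}}(\log H)^c$ for an absolute constant $c$; see \cite[Chapter 12]{Mon}. We can therefore fix an absolute $\eta$ such that, for $H=2N^3$ and $\sigma\ge1-\eta$, this number is $\ll X^{1-\sigma}(\log N)^c$. By the Vinogradov--Korobov zero-free region, all these zeros have $1-\Re\varrho\ge(\log N)^{-3/4}$. Partial summation shows that the last term of \eqref{zeros} is $\ll\exp(-(\log N)^{1/5})$. The first term is $o(1)$ if $C_0=20/\eta$. \hfill$\Box$

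\subsection{Proof of Corollary \ref{cordim}}
The set $W(\A,\psi)$ is the $\limsup$ of the balls with centre $m/\alpha_n$ and radius $r_n=\psi(n)/\alpha_n$, where we may take $|m|\le\alpha_n^2$. Covering by these balls gives the upper bound.

For the lower bound let $0<s<s'<\min\{1,s_0\}$, and put $\psi_s(n)=\min\{1/2,\alpha_nr_n^s\}$. If $\psi_s(n)=1/2$ infinitely often, then $W(\A,\psi_s)$ is trivially full. Otherwise $\psi_s(n)\ge\alpha_n^{s'-s}\cdot\alpha_nr_n^{s'}$ for large $n$, and $W(\A,\psi_s)$ is full by Theorem \ref{extra}(ii). The Mass Transference Principle \cite{BV} states that a $\limsup$ set of balls with radii $r\to0$ has infinite $s$-dimensional Hausdorff measure if the concentric balls with radii $r^s$ have full $\limsup$ set. Hence $\dim W(\A,\psi)\ge s$. \hfill$\Box$

\section{Proof of Theorem \ref{counter}}

The construction rests on the phenomenon behind Erd\H os's multiplication table theorem, applied to integers with unusually many prime factors.

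\begin{lemma}\label{table}
Let $0<\epsilon<1$ and let $A$ be large in terms of $\epsilon$. There is a nonempty set $\B$ of integers in $(A,2A]$ such that, for $A^2\le Y\le A^4$, at most $Y|\B|A^{-1}(\log A)^{-1+\epsilon}$ positive integers up to $Y$ have a divisor in $\B$.
\end{lemma}

\begin{proof}
Put $L=\log\log A$ and $g(u)=u\log u-u+1$. Choose $\delta\in(0,1)$ with $g(\delta)>1-\epsilon$, and then $\tau>1$ with $g(\tau+\delta)>g(\tau)+1$. Let $\B$ consist of the $k\in(A,2A]$ with $\omega(k)=\lceil\tau L\rceil$. The Sathe--Selberg formula \cite[Chapter II.6]{Ten} gives $|\B|=A(\log A)^{-g(\tau)+o(1)}$.

By \eqref{mult} with $f(n)=(\tau+\delta)^{\omega(n)}$, the number of $n\le Y$ with $\omega(n)\ge(\tau+\delta)L$ is $\ll Y(\log A)^{-g(\tau+\delta)}$. This is acceptable.

Any other multiple $km$ of an element $k\in\B$ has $\omega_k(m)<\delta L$, where $\omega_k(m)$ counts the primes dividing $m$ but not $k$. By \eqref{mult}, the number of such $m\le Y/k$ is at most
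\[
\delta^{-\delta L}\sum_{m\le Y/k}\delta^{\omega_k(m)}\ll\frac YA(\log A)^{-g(\delta)}\frac k{\varphi(k)}\ll\frac YA(\log A)^{-g(\delta)}L.
\]
Summing over $k\in\B$ completes the proof.
\end{proof}

Let $N=2^j$ be large, and put $A=N^{1/2}$ and $\eta=1/\log\log N$. Take $\B$ from Lemma \ref{table}, with $\epsilon$ tending to zero sufficiently slowly as $N\to\infty$. Say that a real number $T$ \emph{captures} an integer $n\in[N,2N)$ if $|T/k-n|\le\eta$ for some $k\in\B$.

The $T$ that capture $n$ form $|\B|$ disjoint subintervals of $[0,5NA]$, each of length at least $2\eta A$. So a uniformly random $T\in[0,5NA]$ captures $n$ with probability at least $2\eta|\B|/(5N)$. Taking independent samples, we find $T_1,\dots,T_R\in[0,5NA]$ with
\[
R\ll N(\log\log N)^2/|\B|
\]
that together capture all but at most $N/\log N$ of the integers in $[N,2N)$. If $n$ is captured, let $\alpha_n$ be one of the corresponding numbers $T_i/k$. Otherwise let $\alpha_n=n$. Doing this for each large $N$ defines a sequence $\alpha_n=n+o(1)$.

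Let $0<\psi\le1/2$. Suppose that $x\in I$ and $\|\alpha_nx\|<\psi$ for a captured $n\in[N,2N)$. Then $x$ is within $2\psi/N$ of a point $km/T_i$ with $k\in\B$ and $1\le km\le10bNA$. By Lemma \ref{table}, the number of such points is
\[
\ll R\cdot N|\B|(\log N)^{-1+o(1)}\ll N^2(\log N)^{-1+o(1)}.
\]
The integers that are not captured account for a set of $x\in I$ of measure $O(\psi N/\log N)$. Hence
\[
\lambda\{x\in I:\ \|\alpha_nx\|<\psi\text{ for some }n\in[N,2N)\}\ll N\psi(\log N)^{-1+o(1)}.
\]
Now fix $\epsilon>0$ and take $\psi=N^{-1}(\log N)^{-\epsilon}$. The bound is $j^{-1-\epsilon+o(1)}$, which is summable over $j$. The Borel--Cantelli lemma completes the proof. \hfill$\Box$

\section{Concluding comments}

The example of Buczolich and Mauldin shows that the regularity hypothesis cannot simply be dropped from Theorem \ref{main}. However, the restriction $\theta<1/3$ was needed only to pass from real numbers to integers. Lemma \ref{overlap} holds for all $\theta<1$, and Lemma \ref{contract} holds for all measurable sets.

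\begin{problem}
Prove Theorem \ref{prime} for every $\theta<1$.
\end{problem}

By the argument of \S4, this would give Theorem \ref{main} in the same range, and Corollary \ref{corcat} whenever $\alpha_n\gg n^{1+\epsilon}$.

For sequences of linear growth the gap is wider. Theorem \ref{counter} shows that the constant in Theorem \ref{extra}(ii) must be at least $1$, while our proof gives a very large value.

\begin{problem}
Does \eqref{logsum} imply that $W(\A,\psi)$ is full for every separated sequence $\A$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AEM} C. Aistleitner, D. El-Baz and M. Munsch, \emph{Difference sets and the metric theory of small gaps}, Int. Math. Res. Not. IMRN (2023).

\bibitem{ALMTZ} C. Aistleitner, T. Lachmann, M. Munsch, N. Technau and A. Zafeiropoulos, \emph{The Duffin--Schaeffer conjecture with extra divergence}, Adv. Math. 356 (2019), 106808.

\bibitem{BHV} V. Beresnevich, M. Hauke and S. Velani, \emph{Borel--Cantelli, zero-one laws and inhomogeneous Duffin--Schaeffer}, arXiv:2406.19198.

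\bibitem{BV} V. Beresnevich and S. Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. 164 (2006), 971--992.

\bibitem{BM} Z. Buczolich and R. D. Mauldin, \emph{On the convergence of $\sum f(nx)$ for measurable functions}, Mathematika 46 (1999), 337--341.

\bibitem{Cat} P. A. Catlin, \emph{Two problems in metric Diophantine approximation I}, J. Number Theory 8 (1976), 282--288.

\bibitem{DS} R. J. Duffin and A. C. Schaeffer, \emph{Khintchine's problem in metric Diophantine approximation}, Duke Math. J. 8 (1941), 243--255.

\bibitem{Hai} J. A. Haight, \emph{A linear set of infinite measure with no two points having integral ratio}, Mathematika 17 (1970), 133--138.

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{HT} R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge University Press, 1988.

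\bibitem{Har} G. Harman, \emph{Metrical theorems on prime values of the integer parts of real sequences}, Proc. London Math. Soc. 75 (1997), 481--496.

\bibitem{HarB} G. Harman, \emph{Metric Number Theory}, Oxford University Press, 1998.

\bibitem{HM} M. Hauke-Treuer and M. Munsch, \emph{Diophantine approximation with restricted denominators, metric gaps, and GCD sums of rough numbers}, arXiv:2611.41149.

\bibitem{HPV} A. Haynes, A. Pollington and S. Velani, \emph{The Duffin--Schaeffer Conjecture with extra divergence}, Math. Ann. 353 (2012), 259--273.

\bibitem{HB} D. R. Heath-Brown, \emph{The differences between consecutive smooth numbers}, Acta Arith. 184 (2018), 267--285.

\bibitem{KLL} D. Koukoulopoulos, Y. Lamzouri and J. D. Lichtman, \emph{Erd\H os's integer dilation approximation problem and GCD graphs}, arXiv:2502.09539.

\bibitem{KM} D. Koukoulopoulos and J. Maynard, \emph{On the Duffin--Schaeffer conjecture}, Ann. of Math. 192 (2020), 251--307.

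\bibitem{Lek} C. G. Lekkerkerker, \emph{Lattice points in unbounded point sets}, Indag. Math. 20 (1958), 197--205.

\bibitem{MR} K. Matom\"aki and M. Radziwi{\l}{\l}, \emph{Multiplicative functions in short intervals}, Ann. of Math. 183 (2016), 1015--1056.

\bibitem{Mon} H. L. Montgomery, \emph{Topics in Multiplicative Number Theory}, Lecture Notes in Math. 227, Springer, 1971.

\bibitem{PV} A. D. Pollington and R. C. Vaughan, \emph{The $k$-dimensional Duffin and Schaeffer conjecture}, Mathematika 37 (1990), 190--200.

\bibitem{Ten} G. Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory}, 3rd ed., American Mathematical Society, 2015.

\end{thebibliography}

\end{document}
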